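# Oxidation without cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oxidation of 3 dimensional sigma models coupled to gravity is understood when the target is a symmetric space. We treat arbitrary Riemannian targets. For any 4 dimensional theory of gravity, abelian vectors and scalars, we prove that the oxidations to $D$ dimensions correspond one-to-one to the $(D-4)$-dimensional spaces $L$ of Harrison-type Killing vectors that obey $[L,[L,Z]]=0$, where $Z$ shifts the dual graviton. The forms, Chern-Simons terms and scalar couplings are reconstructed from $L$. We then classify the hidden symmetries that can occur. Either the target is a symmetric space times a decoupled factor, and the known oxidation rule is complete, or the hidden symmetries fall in one of four families, all of which are realized. In the second case a theory with $\nu$ vectors has at most $\nu-1$ hidden symmetries, which is sharp, and at most two oxidation endpoints.

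## 1 Introduction

Gravity coupled to scalars and abelian forms becomes a sigma model when it is reduced on a torus to 3 dimensions. Oxidation is the problem of finding the higher dimensional theories behind a given sigma model.

For symmetric targets, the 4 dimensional parents were listed in [1], and higher dimensional parents for split groups in [2]. Keurentjes [3] explained these results by one rule: an oxidation to $D$ dimensions is an index 1 subgroup $SL(D-2,\mathbb R)$, and the field equations follow from the root lattice. He extended the rule to all real forms in [4]. The recent study [5] of decompactification limits also works with symmetric spaces.

Symmetric targets require finely tuned couplings, and changing a Chern-Simons coefficient already breaks the group [6]. Outside the symmetric case, the closest results are those of de Wit, Van Proeyen and Vanderseypen on $N=2$ supergravity [7, 8]. They showed that the isometries of the 3 dimensional target lie in five degrees, and that an Ehlers symmetry forces the target to be symmetric. They bounded the number of hidden symmetries of the other targets by the number $\nu$ of vectors, and computed them for the homogeneous ones. Without supersymmetry, the Killing equations have been solved in particular models, such as Einstein-Maxwell-dilaton theory [9].

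This paper assumes neither homogeneity nor supersymmetry. Theorem 1 replaces the rule of [3, 4] by one that holds for every target, with a proof that it is both necessary and sufficient. Theorem 2 classifies the hidden symmetries, and with them the oxidation endpoints. It extends the dichotomy of [7] to all these theories and lowers its bound to $\nu-1$.

Section 2 states the results. Section 3 defines the higher dimensional theories and reduces them. Section 4 analyzes the Killing vectors, section 5 proves the oxidation rule, and section 6 contains the classification. The reduced field equations are checked in the appendix.

All statements are local, near a point $o$ of the target. The torus is spacelike, and there are no potentials, gaugings or internal fluxes.

## 2 General idea

### 2.1 Symmetries from four dimensions

The 3 dimensional Lagrangian is $R-g(\partial\varphi,\partial\varphi)$, with target $(M,g)$. We also write $\langle\ ,\ \rangle$ for $g$.

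A 4 dimensional theory with $\nu$ vectors is specified by a scalar manifold $(B,g_B)$, a symplectic space $(V,\omega)$ of dimension $2\nu$, and a positive form $h$ on $V$ that depends on the scalars. The form is *compatible* with $\omega$, which means $h(x,y)=\omega(x,Jy)$ with $J^2=-1$. Reduction gives

$$g=2dt^2+g_B+\tfrac12e^{2t}h(d\zeta,d\zeta)+\tfrac12e^{4t}\big(d\sigma+\tfrac12\omega(\zeta,d\zeta)\big)^2,\qquad \zeta\in V. \tag{1}$$

We place $o$ at $t=\zeta=\sigma=0$. The Killing vectors $Z=\partial_\sigma$, $H=\partial_t-\zeta\partial_\zeta-2\sigma\partial_\sigma$, and the shifts $x\in V$ of $\zeta$ obey

$$[x,y]=\omega(x,y)Z,\qquad [x,Z]=0,\qquad [H,x]=x,\qquad [H,Z]=2Z. \tag{2}$$

Put $\mathfrak n=V+\mathbb RZ$. The step from 3 to 4 dimensions is elementary.

**Lemma 1.** *A metric has the form (1) near $o$ if and only if it has Killing vectors (2), with $\mathfrak n$ acting freely at $o$, and a submanifold $\Sigma\ni o$, orthogonal and complementary to the $\mathfrak n$-orbits, on which*

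*(a) $H=\operatorname{grad}\log|Z|$;*

*(b) the form $\sqrt2\,\langle\ ,\ \rangle/|Z|$ on $V$ is compatible with $\omega$.*

*Proof.* In (1), take $\Sigma=\{\zeta=\sigma=0\}$. Conversely, define $t$ by $|Z|^2=\frac12e^{4t}$, scaling $Z$ so that $t(o)=0$. Since $|Z|$ is $\mathfrak n$-invariant, $H$ is tangent to $\Sigma$. There it is both Killing and a gradient, hence parallel, and $|H|^2=H(\log|Z|)=2$. So $\Sigma=\mathbb R\times B$ with metric $2dt^2+g_B$. By (2), $\langle x,y\rangle=\frac12e^{2t}h(x,y)$ with $h$ independent of $t$. Invariance under $\mathfrak n$ gives (1). ∎

The conditions are preserved by isometries that commute with $H$ and normalize $\mathfrak n$. If a group of these sweeps out $\Sigma$ from a smaller submanifold, it suffices to check the conditions on that submanifold.

### 2.2 Hidden symmetries and extra dimensions

Let $\mathfrak g$ be the Lie algebra of all germs of Killing vectors of (1) at $o$. We will see that $\operatorname{ad}H$ grades it as

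$$\mathfrak g=\mathfrak g_{-2}+\mathfrak g_{-1}+\mathfrak g_0+V+\mathbb RZ .$$

The vectors of negative degree are the *hidden symmetries*. Those of degree $-1$ are of Harrison type, and those of degree $-2$ of Ehlers type.

A $D$ dimensional theory need not produce $SL(D-2,\mathbb R)$. It always produces the torus group $GL(D-3,\mathbb R)$, which rotates $Z$ into the other dual graviton shifts. Seen from 4 dimensions, these rotations are hidden symmetries that annihilate $Z$ when applied twice. This property alone characterizes extra dimensions.

**Theorem 1.** *The oxidations to $D$ dimensions that extend a given 4 dimensional theory correspond one-to-one to the subspaces $L\subset\mathfrak g_{-1}$ with*

$$\dim L=D-4,\qquad [L,[L,Z]]=0. \tag{3}$$

The theories, and the meaning of "extend", are defined in section 3.

For every hidden symmetry $Y$ there is a unique $\bar Y\in\mathfrak n$ with the same value at $o$. Let $\mathfrak s$ be the algebra generated by all $Y$ and $\bar Y$, and $W$ the ideal of $\mathfrak g$ generated by $Z$.

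**Theorem 2.** *The algebra $\mathfrak s$ is semisimple, and exactly one of the following holds.*

*(i) $\mathfrak g_{-2}\ne0$. There are $2\nu+1$ hidden symmetries, $\mathfrak s_{\mathbb C}$ is simple with highest root vector $Z$, and $M$ is the product of the non-compact symmetric space of $\mathfrak s$ and a manifold on which $\mathfrak s$ acts trivially.*

*(ii) $\mathfrak g_{-2}=0$. There are at most $\nu-1$ hidden symmetries, $W$ is abelian, and $(\mathfrak s,W)$ appears in the table below. The last column gives the dimensions $D$ of the maximal oxidations.*

*Every entry of the table occurs, and the bound in (ii) is attained for every $\nu\ge1$.*

| | $\mathfrak s$ | $W$ | range | $\mathfrak t$ | endpoints |
|---|---|---|---|---|---|
| 1 | $sl(k,\mathbb R)+sl(l,\mathbb R)$ | $\mathbb R^k\otimes\mathbb R^l$ | $k\ge l\ge1$ | $sl(k+l,\mathbb R)$ | $k+3$; also $l+3$ if $l\ge2$ |
| 2 | $sl(k,\mathbb K)$, $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ | $\mathrm{Herm}_k(\mathbb K)$ | $k\ge2$ | $sp(2k,\mathbb R)$, $su(k,k)$, $so^*(4k)$ | $4$ |
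| 3 | $sl(k,\mathbb R)$ | $\Lambda^2\mathbb R^k$ | $k\ge5$ | $so(k,k)$ | $k+2$ and $6$ |
| 4 | $so(k,l)$ | $\mathbb R^{k,l}$ | $k\ge l\ge1$, $k+l\ge5$ | $so(k+1,l+1)$ | $l+3$ (twice if $k=l$) |

The algebra $\mathfrak t=W^*+(\mathfrak s+\mathbb R)+W$ is a tool in the proof, and is not a symmetry of $M$. Row 1 with $k=l=1$ is the case without hidden symmetries. Rows 2 and 4 overlap in $\mathrm{Herm}_2(\mathbb H)=\mathbb R^{5,1}$.

## 3 Going down: Reduction

### 3.1 The theories

We treat forms and their duals together, using a Lie superalgebra as in [10]. Put $n=D-3$. A *$D$ dimensional theory* consists of:

- a Riemannian scalar manifold $(B_D,g_D)$;
- a finite dimensional graded Lie superalgebra $\mathfrak v=\mathfrak v_1+\dots+\mathfrak v_n$, where $\mathfrak v_p$ has parity $p$ and labels the $p$-form potentials;
- an invariant, supersymmetric, nondegenerate form $(\ ,\ )$ that pairs $\mathfrak v_p$ with $\mathfrak v_{n+1-p}$;
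- positive forms $h$ on the $\mathfrak v_p$, depending on the scalars, for which the pairing identifies $\mathfrak v_{n+1-p}$ isometrically with $\mathfrak v_p^*$.

Bracket and pairing extend to $\mathfrak v$-valued differential forms by the Koszul sign rule. The field strength $F\in\bigoplus_p\Omega^{p+1}\otimes\mathfrak v_p$ obeys

$$dF=\tfrac12[F,F],\qquad (A,F)=h(A,F)\,\mathrm{vol}\quad\text{for all }A\in\textstyle\bigoplus_p\Omega^{p+1}\otimes\mathfrak v_p. \tag{4}$$

Here $h$ includes the contraction of form indices. The Einstein and scalar equations follow by varying

$$R-g_D(\partial\phi,\partial\phi)-\tfrac14h(F,F) \tag{5}$$

at fixed $F$.

The second equation in (4) is twisted self-duality. To see this, define $\mathcal J$ by $(A,F)=h(A,\mathcal JF)\,\mathrm{vol}$. This operator is $h$-antisymmetric, and it reverses the sign of $h$ because the signature is Lorentzian. So $\mathcal J^2=1$, and the equation reads $\mathcal JF=F$.

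The bracket contains the Chern-Simons terms and the modified Bianchi identities. For example, a 3-form in 11 dimensions with arbitrary Chern-Simons coefficient has $\mathfrak v=\mathbb Rv_3+\mathbb Rv_6$ and $[v_3,v_3]\propto v_6$. This is the kind of theory considered in [3], with the coset replaced by any manifold and with arbitrary couplings.

### 3.2 The reduced target

Let $\Lambda$ be the exterior algebra on $\eta^1,\dots,\eta^n$, let $\iota_i=\partial/\partial\eta^i$, and let $\int$ extract the coefficient of $\eta^1\cdots\eta^n$. Then $\mathfrak m=\bigoplus_p\Lambda^p\otimes\mathfrak v_p$ is an ordinary Lie algebra. Extend it by central elements $Z_1,\dots,Z_n$ to an algebra $\mathfrak n_D$:

$$[a,b]_D=[a,b]+\sum_ic_i(a,b)Z_i,\qquad c_i(a,b)=\textstyle\int(\iota_ia,b). \tag{6}$$

Both $(a,b)$ and $(a,[b,c])$ lie in $\Lambda^{n+1}=0$. Applying $\iota_i$ to them proves antisymmetry and the Jacobi identity for (6). The algebra $gl(n)$, with basis $e_{ij}$, acts by derivations. The $\eta^i$ span $\mathbb R^n$ and the $Z_i$ span $\mathbb R^n\otimes\det$.

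The appendix shows that reduction gives the sigma model with metric

$$g=g_D+\tfrac14\operatorname{tr}(\gamma^{-1}d\gamma)^2+\tfrac14(d\log\tau)^2+\tfrac12h_\gamma(\Phi,\Phi)+\tfrac12\tau^{-1}\gamma^{ij}w_iw_j. \tag{7}$$

Here $\gamma$ is the torus metric, $\tau=\det\gamma$, and $du\,u^{-1}=\Phi+w_iZ_i$ with $u\in\exp\mathfrak n_D$. The form $h_\gamma$ on $\mathfrak m$ is built from $h$ and $\gamma^{-1}$.

The metric (7) is invariant under $gl(n)\ltimes\mathfrak n_D$, so it is determined by its values on $B_D=\{\gamma=1,u=1\}$. There $so(n)$ vanishes, while $TB_D$, the symmetric matrices $s$ and the weight spaces of $\mathfrak n_D$ are mutually orthogonal, with

$$|s|^2=\operatorname{tr}s^2+(\operatorname{tr}s)^2,\qquad |\eta^I\otimes v|^2=\tfrac12h(v,v),\qquad |Z_i|^2=\tfrac12 . \tag{8}$$

Take $H=e_{11}$ and $Z=Z_1$. The degree 1 space $V$ is spanned by $e_{1j}$ and $Z_j$ for $j\ge2$, and by $\eta^1\eta^I\otimes\mathfrak v_{|I|+1}$. The form $\omega$ pairs $e_{1j}$ with $Z_j$. It also pairs $I$ with its complement in $\{2,\dots,n\}$, through $\pm(\ ,\ )$. By (8), the conditions of Lemma 1 hold on $B_D$, with $\Sigma$ swept out by the centralizer of $H$. This gives the intermediate 4 dimensional theory.

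An *oxidation* of $M$ is a $D$ dimensional theory together with a local isometry from (7) to $M$ that sends a point of $B_D$ to $o$. It *extends* a given 4 dimensional theory if it sends $e_{11}$ to $H$. We identify oxidations that differ by an isomorphism of the data or an orthogonal change of torus coordinates; reversing the orientation changes the sign of the pairing.

The space $L=\operatorname{span}(e_{j1})_{j\ge2}$ obeys (3). This is the easy direction of Theorem 1.

## 4 The Killing vectors

A Killing vector $X$ obeys $\nabla_u\nabla X=R(u,X)$, and is determined by $(X,\nabla X)$ at one point [11]. We apply this to (1).

### 4.1 The grading

Let $u,u'$ be tangent to $\Sigma$ and $x,y\in\mathfrak n$. The expression $\langle\nabla_uu',x\rangle=-\langle u',\nabla_ux\rangle$ is both symmetric and antisymmetric in $u,u'$. So $\Sigma$ is totally geodesic and $\nabla_ux$ is normal to it. The Koszul formula gives

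$$\langle\nabla_ux,y\rangle=\tfrac12\,u\langle x,y\rangle. \tag{9}$$

In particular $\nabla_Hx=[H,x]$. Hence $\nabla H=0$ at all points of $\Sigma$, and $R(H,u)=0$. Moreover $R(H,v)H=\Delta^2v$, where $\Delta=0,1,2$ on $T\Sigma$, $V$ and $Z$ respectively.

At any $q\in\Sigma$, $\operatorname{ad}H$ acts on $(v,\beta)=(X,\nabla X)$ by

$$(v,\beta)\mapsto(\beta H,\ R(H,v)).$$

Its $(2j+1)$-th power is $(v,\beta)\mapsto(\Delta^{2j}\beta H,\ R(H,\Delta^{2j}v))$. So $\operatorname{ad}H$ is annihilated by $z^2(z^2-1)(z^2-4)$.

An eigenvector with eigenvalue $m\ne0$ has $\Delta v=|m|v$ and $\beta=R(H,v)/m$, so it is determined by its value $v$. Therefore $\mathfrak g_1=V$ and $\mathfrak g_2=\mathbb RZ$. For $Y\in\mathfrak g_{-m}$ with $m>0$, there is a unique $\bar Y\in\mathfrak g_m$ with

$$Y=\bar Y,\qquad\nabla Y=-\nabla\bar Y\qquad\text{at }q. \tag{10}$$

The map $Y\mapsto\bar Y$ is injective. It depends on $q$, and we take $q=o$ unless stated otherwise.

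If $(\operatorname{ad}H)^2X=0$, then $X$ is tangent to $\Sigma$ and $[X,Z]=c(X)Z$ for a constant $c(X)$. By Lemma 1(a), $\langle H,X\rangle=c(X)$ on $\Sigma$. Differentiating and using the Killing equation gives $\nabla_HX=0$ there. So $[H,X]=0$, which establishes the grading.

By (10), $[Y,X]=\nabla_{\bar Y}X+\nabla_X\bar Y$ at $q$ for every $X\in\mathfrak g$. The Killing equation turns this into

$$[Y,X]=-\operatorname{grad}\langle\bar Y,X\rangle\qquad\text{at }q. \tag{11}$$

Take $X=Z$ and pair with $x\in V$. This gives $\langle[Y,Z],x\rangle=\omega(\bar Y,x)|Z|^2$, that is,

$$[Y,Z]=e^{2t}J\bar Y\qquad(Y\in\mathfrak g_{-1}). \tag{12}$$

### 4.2 The Cartan involution

Let $\mathcal K$ be the Killing vectors that vanish at $q$, and $\mathcal P$ those with $\nabla X=0$ at $q$. The latter are Cartan's transvections; see [12] for their use on non-symmetric spaces. We have $[\mathcal K,\mathcal P]\subset\mathcal P$ and $[\mathcal P,\mathcal P]\subset\mathcal K$. So $\mathcal K+\mathcal P$ is a subalgebra, with an involution $\theta$ equal to $+1$ on $\mathcal K$ and $-1$ on $\mathcal P$. By (10),

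$$\theta H=-H,\qquad\theta Y=-\bar Y.$$

If $Y\in\mathfrak g_{-2}$ has $\bar Y=Z$, then $[Z,Y]\in\mathcal P$, and by (11) it has the same value at $o$ as $H$. Hence

$$[Z,Y]=H. \tag{13}$$

**Lemma 2.** *The algebra $\mathfrak s$ is semisimple, and $\theta$ is a Cartan involution of it. In the decomposition $\mathfrak s=\mathfrak k+\mathfrak p$, the vectors $\bar Y-Y$ generate $\mathfrak k$, and the vectors $\bar Y+Y$ generate $\mathfrak p$ as a $\mathfrak k$-module.*

*Proof.* The radical of $\mathfrak s$ is graded and $\theta$-stable. Suppose it has a component of nonzero degree. Then it contains some $Y\neq0$ and $\bar Y$. Both act nilpotently on $\mathfrak g$, so by Lie's theorem $\bar Y-Y$ does too. But $\mathcal K$ acts antisymmetrically for the norm $|X|^2+|\nabla X|^2$ at $q$. So $\bar Y-Y$ is central in $\mathfrak g$, which contradicts $[H,\bar Y-Y]\ne0$.

The radical therefore has degree 0, and commutes with the generators. So $\mathfrak s$ is reductive, its generators lie in $[\mathfrak s,\mathfrak s]$, and it is semisimple. It has no compact ideal, since its generators are nilpotent. The decomposition of orthogonal symmetric Lie algebras into types [13, Ch. V, Thm. 1.1] then shows that $\theta$ is a Cartan involution.

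Finally, $\mathfrak s_0$ is spanned by the $[\bar Y,Y']$ with $Y,Y'$ of equal degree. The degree 0 part of $[\bar Y-Y,\bar Y'\mp Y']$ is $\mp(1\pm\theta)[\bar Y,Y']$, which gives the last two claims. ∎

## 5 Going up: Oxidation

Let $L$ obey (3), and put $n=\dim L+1$. We construct the $D$ dimensional theory in three steps.

### 5.1 The torus group

Choose a basis $Y_2,\dots,Y_n$ of $L$ such that the $X_j=\bar Y_j$ are $h$-orthonormal. Put $Z_1=Z$ and $Z_j=[Y_j,Z]=JX_j$. For $i,j\ge2$,

$$[X_i,Z_j]=\delta_{ij}Z,\qquad[Y_i,Z_j]=0.$$

The bracket $[Y_i,Y_j]$ commutes with $Z$, so it vanishes by (13). Applying $\theta$ gives $[X_i,X_j]=0$. For $T_{ij}=[X_i,Y_j]$, the Jacobi identity gives

$$[T_{ij},Z]=\delta_{ij}Z,\qquad[T_{ij},Z_k]=-\delta_{ik}Z_j.$$

Consider $T\in\mathfrak g_0$ as an operator on $V$. It is $h$-antisymmetric if $T\in\mathcal K$, and $h$-symmetric if $T\in\mathcal P$, by (9). So $T_{ij}^*=-\theta T_{ij}=T_{ji}$. Since $T$ is a derivation of $\mathfrak n$, we also have $JT+T^*J=c(T)J$. Applying this to $X_k$ yields

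$$[T_{ij},X_k]=\delta_{ij}X_k+\delta_{jk}X_i .$$

This relation and its image under $\theta$ show that $H,X_j,Y_j,T_{ij}$ span a Lie algebra of dimension at most $n^2$. It acts on $\operatorname{span}(Z_1,\dots,Z_n)$ as the full matrix algebra. So it is $gl(n)$, with

$$H=e_{11},\qquad X_j=e_{1j},\qquad Y_j=e_{j1},$$

and the $Z_i$ span $\mathbb R^n\otimes\det$.

The subalgebra $so(n)$ fixes $o$. It generates isometries that permute the $H_i=e_{ii}$, and the $Z_i$ up to sign. Section 4 therefore applies to each pair $(H_i,Z_i)$, with its own submanifold $\Sigma_i\ni o$.

### 5.2 Forms and Chern-Simons terms

Let $X\in\mathfrak g$ have weight $\mu=(\mu_1,\dots,\mu_n)$ under the $H_i$. Each $\mu_i$ is an integer with $|\mu_i|\le2$. There are three cases.

- If $\mu_i=\pm2$, then $X$ is proportional to $Z_i$ or $\theta Z_i$.
- If $\mu_1=-1$ and $\mu_j=1$, then $[X,Z]$ has $H_j$-degree 2, so it is proportional to $Z_j$. By (12), $X$ is proportional to $e_{j1}$. The same holds for any other pair of indices.
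- Every other weight lies in $\{0,1\}^n$ or in $\{0,-1\}^n$.

The subalgebra on which $\sum_iH_i$ is positive is consequently

$$\mathfrak n_D=\bigoplus_{p=1}^n\Lambda^p\otimes\mathfrak v_p\ \oplus\ \operatorname{span}(Z_i), \tag{14}$$

for certain multiplicity spaces $\mathfrak v_p$. Only forms and one dual graviton appear. In [3] the corresponding property is a requirement on the subgroup; here it follows from (3).

By the Pieri rule, there is up to scale one equivariant map $\Lambda^p\otimes\Lambda^{p'}\to\Lambda^{p+p'}$ when $p+p'\le n$, and one map to $\mathbb R^n\otimes\det$ when $p+p'=n+1$. So the bracket of (14) has the form (6), for a unique bilinear bracket and pairing on $\mathfrak v$. We check their properties.

Antisymmetry and the Jacobi identity in total degree at most $n$ say that $\mathfrak v$ is a Lie superalgebra. Antisymmetry of $c_i$, together with $(\iota_ia,b)+(a,\iota_ib)=0$, says that the pairing is supersymmetric.

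For invariance, take $a,b,c$ of total degree $n+1$, with index sets $I,I',I''$. Choose $I\cap I'=\{i\}$, and $I''$ complementary to $I\cup I'$. Then $\iota_ic=0$, and the Jacobi identity reduces to

$$(\iota_ia,[b,c])=-(\iota_ib,[c,a])=(b,[c,\iota_ia]).$$

The $\eta$'s in $\iota_ia$, $b$ and $c$ have nonzero product. So this is the graded cyclic symmetry of $(\ ,[\ ,\ ])$ on $\mathfrak v$, which is equivalent to invariance.

### 5.3 The scalars

Near $o$, the intersection $\Pi=\bigcap_i\Sigma_i$ is totally geodesic, with tangent spaces $\bigcap_iT\Sigma_i$. By section 5.2, its normal spaces are spanned by $\mathfrak n_D$ and the $e_{ij}$ with $i\neq j$.

The $H_i$ are tangent to $\Pi$ and parallel there. Their Gram matrix is $1+\delta_{ij}$, because $\langle H,X\rangle=c(X)$. So $\Pi=\mathbb R^n\times B_D$, which defines $B_D\ni o$. Since $\operatorname{grad}\log|Z_i|=H_i$, we have $|Z_i|^2=\frac12$ on all of $B_D$.

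We claim that $so(n)$ fixes every $q\in B_D$. All $H_i$ are transvections at $q$. So $\bar Y_j$, computed at $q$, has the weight opposite to that of $Y_j$, and equals $fX_j$ for some number $f$. By (12), $Z_j=fJX_j$, and hence

$$1=h(Z_j,Z_j)=f\,\omega(X_j,Z_j)=f .$$

So the generators $X_j-Y_j$ of $so(n)$ vanish at $q$.

For a diagonal matrix $s$ and a vector $X$ of weight $\mu$, we have $\nabla_sX=\mu(s)X$ along $\Pi$. Hence $R(s,X)s=\mu(s)^2X$. The operator $R(s,\cdot)s$ is symmetric, so vectors of weights $\mu\neq\pm\mu'$ are orthogonal at $q$. Each weight space of $\mathfrak n_D$ injects into $T_qM$, as it has positive degree for some $H_i$. We obtain the orthogonal decomposition

$$T_qM=T_qB_D\oplus\{\text{symmetric matrices}\}\oplus\mathfrak n_D .$$

Invariance under $so(n)$ extends the first formula of (8) from diagonal to symmetric matrices. It also makes $|\eta^I\otimes v|$ independent of $I$, so the second formula of (8) defines $h$ on $\mathfrak v$.

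As in section 3.2, $\omega$ pairs complementary weight spaces through $\pm(\ ,\ )$. Compatibility in 4 dimensions therefore shows that the pairing is nondegenerate and identifies $\mathfrak v_{n+1-p}$ isometrically with $\mathfrak v_p^*$.

We now have all the data of section 3.1. Both $g$ and (7) are invariant under $gl(n)\ltimes\mathfrak n_D$, and they agree along $B_D$. So they are isometric near $o$, and $L=\operatorname{span}(e_{j1})$.

Conversely, start from an oxidation and apply the construction to its $L$. We recover its $gl(n)$, because $e_{1j}-e_{j1}$ vanishes at $o$. We recover its $\mathfrak n_D$, because each weight vector in (14) has positive degree for some $H_i$, and section 4.1 identifies all such vectors. Then $B_D$, $\mathfrak v$ and $h$ are recovered as well. This proves Theorem 1. ∎

## 6 Classification

### 6.1 The representation containing the dual graviton

Assume $\mathfrak g_{-2}=0$. Then $\mathfrak s=\mathfrak s_{-1}+\mathfrak s_0+\mathfrak s_1$, and $\mathfrak s_1\subset V$ is $\omega$-isotropic. Write $H=H_{\mathfrak s}+C$, with $H_{\mathfrak s}\in\mathfrak s$ and $C$ commuting with $\mathfrak s$. The operator $\operatorname{ad}C$ is diagonalizable, so $\mathfrak r=\mathfrak s+\mathbb RH$ acts completely reducibly on $\mathfrak g$.

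The vectors of degree $\geq0$ preserve the line $\mathbb RZ$. So $W$ is generated from $Z$ by $\mathfrak g_{-1}=\mathfrak s_{-1}$. It is a finite dimensional highest weight module of $\mathfrak s$, hence absolutely irreducible. Since $Z\notin\mathfrak s$, we have $W\cap\mathfrak s=0$. Therefore **only the degrees $2,1,0$ can occur in $W$.**

The trace of $H$ on $W$ is then positive, so $C$ acts on $W$ by a positive scalar. As $[W,W]\subset W$, this forces $[W,W]=0$.

Each simple factor of $\mathfrak s_{\mathbb C}$ is graded by one node $a$ of its Dynkin diagram, which has coefficient 1 in the highest root. By (12), the stabilizer of $\mathbb RZ$ in $\mathfrak s$ is exactly $\mathfrak s_0+\mathfrak s_1$. So $W$ has highest weight $\sum_am_a\lambda_a$, where the $\lambda_a$ are the fundamental weights of these nodes and all $m_a\ge1$.

Call the difference between the highest and lowest degree of a module its *width*. The width of $W$ is $\sum_am_ar_a$, where $r_a$ is the width of the fundamental module:

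| node | $A_{k-1}$, node $j$ | $B_k,D_k$, vector | $C_k$, node $k$ | $D_k$, spinor | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $r_a$ | $\min(j,k-j)$ | 2 | $k$ | $\lfloor k/2\rfloor$ | 2 | 3 |

The modules of width at most 2 are the trivial one, $\mathbb C^k$, $\mathbb C^k\otimes\mathbb C^l$, $S^2\mathbb C^k$, $\Lambda^2\mathbb C^k$, the orthogonal vector modules, the $\mathbf{16}$ of $D_5$ and the $\mathbf{27}$ of $E_6$.

The grading is real precisely when the nodes $a$ are white in the Satake diagram and no arrow joins them to other nodes. The resulting real forms are listed in [14]. They give the table of Theorem 2 and three further candidates,

$$(so(5,5),\mathbf{16}),\qquad(e_{6(6)},\mathbf{27}),\qquad(e_{6(-26)},\mathbf{27}), \tag{15}$$

with $\mathfrak t=e_{6(6)},\,e_{7(7)},\,e_{7(-25)}$ respectively. In every case $\mathfrak r+W$ is a parabolic subalgebra of $\mathfrak t$, with $Z$ a highest root vector and $H$ its coroot.

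### 6.2 When the target is symmetric

**Lemma 3.** *If $\mathfrak g_{-2}\ne0$ or $\dim\mathfrak g_{-1}\ge\nu$, then case (i) of Theorem 2 holds.*

*Proof.* Let $\mathfrak a$ be the subalgebra generated by $H$ and all vectors of nonzero degree. It is an ideal of $\mathfrak g$.

If $\mathfrak g_{-2}\neq0$, the $sl(2)$ of (13) gives $\dim\mathfrak g_{-1}=2\nu$, and $\mathfrak a=\mathfrak s$. The simple ideal of $\mathfrak s_{\mathbb C}$ that contains $Z$ also contains $H$, and therefore all the generators. So $\mathfrak s_{\mathbb C}$ is simple. Since $Z$ spans the top degree, it is a highest root vector.

If $\mathfrak g_{-2}=0$, then $\mathfrak s_1$ is Lagrangian. So $V=\mathfrak s_1+J\mathfrak s_1=\mathfrak s_1+W_1$, and $\mathfrak a=\mathfrak r+W$.

In both cases, at each $q\in\Sigma$ near $o$, the vectors $\bar Y$ and $J\bar Y$ with $Y\in\mathfrak g_{-1}$ span $V$. Below, $\mathfrak s$, $\mathfrak k$ and $\theta$ are taken at $q$.

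*The orbits of $\mathfrak a$ are symmetric.* In the first case the isotropy algebra is $\mathfrak k$, and the claim is immediate.

In the second case, the $\mathfrak k$-module generated by $H$ contains $\mathfrak p$, by Lemma 2. The one generated by $Z$ is $W$, because $\mathfrak s=\mathfrak k+\mathfrak s_0+\mathfrak s_1$. So the $\mathfrak k$-invariant form $\langle\ ,\ \rangle$ on $\mathfrak a$ at $q$ is determined by $\langle H,\cdot\rangle$ and $\langle Z,\cdot\rangle$. The first of these equals $c$ in degree 0 and vanishes in other degrees. The second vanishes outside degree 2.

Cartan involutions of $\mathfrak s$ are conjugate, so $\theta$ extends from $\mathfrak r$ to a Cartan involution of $\mathfrak t$. Normalize the symmetric space of $\mathfrak t$ by $|H|^2=2$, and rescale $W$ so that $|Z|$ matches. The two functionals are then the same as in $M$. So the orbit of $q$ is equivariantly locally isometric to this symmetric space, with isotropy algebra $\mathfrak k$.

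In either case $\mathfrak k$ is a maximal compact subalgebra of a Levi factor of $\mathfrak a$. So the orbits have constant dimension.

*The orbits split off.* Let $u$ be normal to the orbit at $q$. It is then tangent to $B$. By (11), $u\langle\bar Y,x\rangle=0$ for all $x\in V$, so $\partial_uJ$ annihilates every $\bar Y\in V$. Since $\partial_uJ$ anticommutes with $J$, it vanishes.

By (9) and (10), $\nabla_uX=0$ for all $X$ of nonzero degree. Lemma 2 then shows that $\mathfrak k$ fixes $u$. The space of $X\in\mathfrak a$ with $\nabla_uX=0$ is thus $\mathfrak k$-invariant. It contains $\mathfrak k$, $H$ and $Z$, so it is all of $\mathfrak a$.

Hence $\langle\nabla_vX,u\rangle=-\langle\nabla_uX,v\rangle=0$ for all $v$ and all $X\in\mathfrak a$. Translation by $\mathfrak n$ extends this to a neighbourhood of $o$. The orbit distribution is therefore parallel, and $M$ is locally a product by de Rham's theorem.

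In the second case, the lowest root vector of $\mathfrak t$ now gives an element of $\mathfrak g_{-2}$, which is a contradiction. Only the first case remains. ∎

Lemma 3 proves (i) and the bound in (ii).

It also recovers the rule of [3, 4]. In case (i), the weights of section 5.2 and equation (13) show that $gl(n)+\operatorname{span}(Z_i,\theta Z_i)$ closes on $sl(D-2,\mathbb R)$. This algebra contains the highest root $sl(2)$ of $\mathfrak s$ as a root subalgebra, so it has index 1. Conversely, any such $sl(D-2,\mathbb R)$ contains a space $L$ obeying (3). By Theorem 1, no oxidation is missed by that rule.

### 6.3 Excluding the exceptional candidates

In case (ii), let $U$ be an $\mathfrak r$-invariant complement of $\mathfrak s+W$ in $\mathfrak g$. It contains only the degrees 0 and 1. By Lemma 3,

$$\dim U_1=2\nu-2\dim\mathfrak s_1>0 .$$

Since $[\mathfrak s_1,U_1]\subset U_2=0$, the $\omega$-orthogonal space of $\mathfrak s_1$ is $\mathfrak s_1+U_1$. So $\omega$ is nondegenerate on $U_1$. The bracket, projected to $W$, is therefore a nonzero $\mathfrak s$-equivariant map $U\otimes U\to W$.

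Each irreducible constituent of $U$ has width at most 1. For $E_6$ only the trivial module qualifies. For $D_5$ only the trivial and vector modules qualify. Their products contain no $\mathbf{27}$ or $\mathbf{16}$, so the candidates (15) do not occur.

### 6.4 Every row occurs

Fix a row of the table. Let $E$ be the defining representation of $\mathfrak t$ in rows 1–3, and a spinor representation in row 4, regarded as a real space. Choose an inner product on $E$ for which the Cartan involution is $X\mapsto-X^T$. Normalize $Z$, and the invariant form $\kappa$ of $\mathfrak t$, by $[Z,Z^T]=H$ and $\kappa(Z,Z^T)=1$.

Under $\mathfrak r$ we have $E=E_++E_-$, where $W$ maps $E_-$ to $E_+$ and annihilates $E_+$. In particular $Z^2=0$ on $E$. So $H$ has eigenvalues in $\{1,0\}$ on $E_+$ and in $\{0,-1\}$ on $E_-$. Moreover, $Z^T$ maps the $+1$ eigenspace isometrically onto the $-1$ eigenspace.

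Put $U=E_++E_-^*$. For $a\in E_+$ and $b\in E_-^*$, define $[a,b]\in W$ by

$$\kappa([a,b],w^T)=b(w^Ta)\qquad(w\in W),$$

and let all other brackets in $U+W$ vanish. This is a two-step nilpotent algebra on which $\mathfrak r$ acts by derivations. Let $G$ be the group of $\mathfrak r\ltimes(U+W)$, and $K$ the subgroup of $\mathfrak k$.

On $M=\mathbb R\times G/K$, with coordinate $\rho$ on $\mathbb R$, take the $G$-invariant metric that is the orthogonal sum of $d\rho^2$, the symmetric space metric on $(\mathfrak r+W)/\mathfrak k$ with $|H|^2=2$, and

$$\tfrac12\big(e^{2\rho^2}|a|^2+e^{-2\rho^2}|b|^2\big)\qquad\text{on }U .$$

Lemma 1 applies, with $\Sigma$ swept out from the $\rho$-axis by the centralizer of $H$. Condition (a) is the identity $\langle H,X\rangle=c(X)$. Condition (b) holds on $\mathfrak s_1+W_1$ with $Jx=[x^T,Z]$. It holds on $U_1$ because $\omega(a,b)=b(Z^Ta)$. So $M$ comes from a 4 dimensional theory.

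It remains to show that there are no further hidden symmetries. The level sets of $\rho$ are isometric to each other, by opposite rescalings of $E_+$ and $E_-^*$. Their shape operator is $2\rho$ on $E_+$, $-2\rho$ on $E_-^*$, and zero elsewhere. The scalar curvature is therefore

$$\text{const}-4\rho^2\big(\dim E+(\dim E_+-\dim E_-)^2\big).$$

Take $o$ at $\rho=1$. Every Killing vector then preserves $\rho$. By (11), $\partial_\rho\langle\bar Y,x\rangle=0$ for all $Y\in\mathfrak g_{-1}$ and $x\in V$, so $\bar Y\in\mathfrak s_1+W_1$.

The $\bar Y$ do not fill $V$, so we are in case (ii). They form an isotropic subspace of $\mathfrak s_1+W_1$ that contains the Lagrangian subspace $\mathfrak s_1$. Hence $\mathfrak g_{-1}=\mathfrak s_{-1}$, as required.

Row 1 with $l=1$ has $\nu=k$ and $k-1$ hidden symmetries, so it attains the bound.

### 6.5 Branches

In case (ii), $\mathfrak g_{-1}$ is abelian. So (3) says that the quadratic map $Y\mapsto[Y,[Y,Z]]$ vanishes on $L$. We compute this map for each row.

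1. Here $Y=(y,y')\in\mathbb R^{k-1}\oplus\mathbb R^{l-1}$, and the map is $2y\otimes y'$. So $L$ lies in one of the two summands.
2. Here $Y=y\in\mathbb K^{k-1}$, and the map is $2yy^\dagger$. So $L=0$.
3. Here $Y=(y_1,y_2)\in\mathbb R^2\otimes\mathbb R^{k-2}$, and the map is $2y_1\wedge y_2$. So $L$ consists of matrices of rank at most one, and lies in some $v\otimes\mathbb R^{k-2}$ or some $\mathbb R^2\otimes v'$.
4. Here $Y=y\in\mathbb R^{k-1,l-1}$, and the map is the quadratic form of $y$ times a fixed vector. So $L$ is isotropic, of maximal dimension $l-1$. The maximal ones form two families if $k=l$, and one otherwise.

The group of $\mathfrak k\cap\mathfrak s_0$ fixes $o$, $H$ and $Z$, and is transitive on each family of maximal subspaces. So each family gives a single theory, in dimension $D=4+\dim L$. This gives the last column of the table, and completes the proof of Theorem 2. ∎

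## 7 Discussion and conclusions

Oxidation is governed by group theory even when the isometry group is far from transitive. The relevant object is the representation generated by the dual graviton shift. For a symmetric target this is an adjoint representation, which leads to the Dynkin diagram rules of [3, 4]. For any other target it is one of the modules in Theorem 2.

The homogeneous non-symmetric quaternionic spaces provide a check. According to [8], their isometry algebras contain $so(q+3,3)$, together with spinors that close on a vector. This is row 4, with the structure found in section 6.3. Row 2 shows that a non-symmetric theory can have arbitrarily many hidden symmetries and no origin above 4 dimensions.

For $\nu=1$, Theorem 2 says that one hidden symmetry already forces a symmetric target, up to decoupled scalars. This holds for any number of scalars and any couplings. For the Einstein-Maxwell-dilaton family, the timelike counterpart was found by solving the Killing equations [9].

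Two questions are left open. Lemma 1 tests the step from 3 to 4 dimensions, but does not enumerate the ways of taking it; a product of oxidizable targets, for instance, admits several. Our theorems apply to each of them separately. We have also used positivity of the target metric throughout, so timelike reductions require a separate argument.

## Appendix: The reduced field equations

Take

$$ds^2=\tau^{-1}ds_3^2+\gamma_{ij}\eta^i\eta^j,\qquad \eta^i=dy^i+\mathcal A^i,\qquad \mathcal F^i=d\mathcal A^i .$$

Write $F=\Phi+\Psi$, where $\Phi$ has one leg in 3 dimensions and $\Psi$ has two. The components with no such leg are internal fluxes, and those with three are their duals; both are set to zero. Then $\Phi$ is an $\mathfrak m$-valued 1-form. With $d$ and $*$ now 3 dimensional, (4) becomes

$$d\Phi=\tfrac12[\Phi,\Phi],\qquad d\Psi+\mathcal F^i\iota_i\Phi=[\Phi,\Psi], \tag{16}$$

$$\textstyle\int(A,\Psi)=h_\gamma(A\wedge*\Phi)\qquad\text{for all }\mathfrak m\text{-valued 1-forms }A. \tag{17}$$

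The Einstein term reduces in the standard way to

$$R_3-\tfrac14\operatorname{tr}(\gamma^{-1}\partial\gamma)^2-\tfrac14(\partial\log\tau)^2-\tfrac14\tau\gamma_{ij}\mathcal F^i_{\mu\nu}\mathcal F^{j\,\mu\nu}.$$

Put $w_i=\tau\gamma_{ij}*\mathcal F^j$. Varying $\mathcal A^i$ at fixed $F$ gives $\delta\Psi=-\delta\mathcal A^i\iota_i\Phi$. By (4), the last term of (5) then varies by $\frac12\delta\mathcal A^i(\iota_i\Phi,\Phi)$. The mixed Einstein equations therefore read

$$dw_i=\tfrac12\textstyle\int(\iota_i\Phi,\Phi)=\tfrac12\Phi^\alpha\wedge\Phi^\beta\,c_i(b_\alpha,b_\beta),$$

where $b_\alpha$ is a basis of $\mathfrak m$. Together with the first equation of (16), this is the Maurer-Cartan equation of $\mathfrak n_D$. So locally $\Phi+w_iZ_i=du\,u^{-1}$.

In the sigma model (7), vary $\delta u=(\epsilon+\epsilon_iZ_i)u$ with $\epsilon\in\mathfrak m$. Then

$$\delta\Phi=d\epsilon+[\epsilon,\Phi],\qquad\delta w_i=d\epsilon_i+\textstyle\int(\epsilon,\iota_i\Phi).$$

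By (17) and $**=-1$, the Lagrangian varies by a multiple of $\int(\delta\Phi,\Psi)-\delta w_i\wedge\mathcal F^i$. After partial integration, and by invariance of the pairing, this is

$$\textstyle\int\big(\epsilon,\,-d\Psi+[\Phi,\Psi]-\mathcal F^i\iota_i\Phi\big)+\epsilon_i\,d\mathcal F^i .$$

So the equations for $u$ are the second equation of (16) and $d\mathcal F^i=0$.

It remains to vary $\gamma$, $\phi$ and the 3 dimensional metric. Write (17) as $\Psi=Q\Phi$, and denote its left-hand side by $A\cdot\Psi$. Then

$$h(F,F)\,\mathrm{vol}=\Phi\cdot Q\Phi-Q^{-1}\Psi\cdot\Psi .$$

Its variation at fixed $\Phi$ and $\Psi$ is $2\Phi\cdot\delta Q\,\Phi$. So the term $-\frac14h(F,F)$ in (5) contributes exactly as the term $\frac12h_\gamma(\Phi,\Phi)$ of (7) does.

Likewise write $w=P\mathcal F$. The Kaluza-Klein term is $-\frac12\mathcal F\wedge P\mathcal F$, and the last term of (7) contributes $\frac12w\wedge P^{-1}w$ to the Lagrangian. Both have variation $-\frac12\mathcal F\wedge\delta P\,\mathcal F$. All the field equations therefore agree.
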